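\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Finite Regret and Cycles in Alternating Gradient Descent-Ascent\\
without Volume Preservation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alternating gradient descent-ascent is among the most basic learning rules for zero-sum games. Bailey, Gidel and Piliouras showed that, with a fixed step-size, it has bounded regret against any opponent, and that in self-play almost every trajectory is recurrent. Their proof of recurrence combines an energy estimate, volume preservation and the Poincar\'e recurrence theorem. In this paper, we give a short proof of both results that uses no measure theory. A one-line identity yields the regret bound and shows that the update is a linear isometry. Recurrence then follows from the Bolzano--Weierstrass theorem. It holds for \emph{every} initial condition, along one common sequence of return times, and we show that the proof covers all step-sizes for which the dynamic is recurrent.
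\end{abstract}

\section{Introduction}

Learning in zero-sum games tends to go around in circles. In continuous time, regularized learning has bounded regret and, when there is an interior equilibrium, almost every trajectory keeps coming back to where it began \citep{MPP18}. In discrete time, the order of play is decisive. Simultaneous updates spiral away from equilibrium \citep{BP18}, whereas alternating gradient steps in an unconstrained bilinear game stay bounded, as \citet{Gidel19} showed by linear algebra.

\citet{BGP19} proved that alternation recovers both continuous-time guarantees, finite regret and cycles. The first is a short calculation. Most of their analysis is devoted to the second, and it follows the continuous-time template. They find a conserved energy and deduce that orbits are bounded. They then show that each half-step is injective with Jacobian determinant one, and obtain volume preservation from the change of variables formula. Finally, they invoke the Poincar\'e recurrence theorem and pass to almost every point by covering the space with countably many small balls. The extension to network games by \citet{Bailey21} likewise establishes an invariant energy and volume preservation, and concludes recurrence for almost every initial condition. Conserved quantities have since been studied for alternating mirror descent \citep{WTP22,KWW26}, but we know of no shorter proof of recurrence in this literature.

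That template was designed for nonlinear dynamics. Is it needed here? The update is linear, so the difference of two trajectories is again a trajectory, and its energy is conserved as well. In other words, the energy defines a distance that the dynamic preserves. If the states at times $s$ and $s+\tau$ are close, then the states at times $0$ and $\tau$ are exactly as close. Since any bounded sequence has terms that are close to one another, nothing more is required.

\subsection*{Our Contributions}

We reprove both main results of \citet{BGP19} from a single identity (Lemma~\ref{lem:step}).\footnote{Statement numbers for that paper refer to its arXiv version of July 2019.} The substantive simplification concerns recurrence (Theorem~\ref{thm:cycle}, their Corollary~6). The Jacobians, the change of variables formula, Poincar\'e's theorem and the covering argument are all replaced by the choice of one convergent subsequence. We also need no eigenvalues or singular value decomposition. The conclusion is stronger: there is no exceptional null set, and the return times do not depend on the initial condition. For regret (Theorem~\ref{thm:regret}, their Theorem~2) the gain is only in presentation, since the known proofs are already telescoping sums \citep{BGP19,Bailey21,WTP22}.

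One correction is necessary. Recurrence and boundedness are stated in \citet{BGP19} for $\sqrt{\eta_1\eta_2}\le 2/\|A\|$, and both are false at equality. We prove them under the strict inequality and show that they fail for all other step-sizes (Theorem~\ref{thm:sharp}). The threshold is not new. It is the classical stability limit of the leapfrog method \citep{HLW06}, and later work states it in strict form \citep[see][]{Bailey21,XB26}.

The ingredients also have a history. The conserved energy is that of \citet{BGP19}, and the product of consecutive iterates through which we derive it is a familiar device for leapfrog schemes. The subsequence argument is the standard proof that isometries of compact spaces are recurrent; for the closely related case of rotations of compact groups, see \citet[Chapter~1]{Furstenberg81}. \citet{XB26} use the orthogonality of a different update, the implicit midpoint rule, to bound its orbits. Our contribution is to observe that the energy of alternating play already places it within reach of the classical argument for isometries.

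\section{Preliminaries}

Agent $i\in\{1,2\}$ chooses a vector $x_i\in\mathbb{R}^{k_i}$. For a matrix $A\in\mathbb{R}^{k_1\times k_2}$, agent 2 then pays agent 1 the amount $\langle x_1,Ax_2\rangle$. We write $\|\cdot\|$ for the Euclidean norm and for the matrix norm it induces.

\subsection{Alternating Play}

With fixed step-sizes $\eta_1,\eta_2>0$, the agents move in turn:
\begin{equation}\tag{AltGD}\label{eqn:alt}
\begin{aligned}
x_1^{t+1}&=x_1^t+\eta_1Ax_2^t,\\
x_2^{t+1}&=x_2^t-\eta_2A^\intercal x_1^{t+1}.
\end{aligned}
\end{equation}
Both moves are linear. Hence, when both agents follow \eqref{eqn:alt}, the joint strategy $z^t=(x_1^t,x_2^t)$ satisfies $z^t=M^tz^0$ for a fixed matrix $M$. We will never need the entries of $M$.

\subsection{Regret}

Agent 1 meets $x_2^t$ both before and after her own move. Following \citet{BGP19}, her regret against a fixed strategy $u\in\mathbb{R}^{k_1}$ is therefore
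\begin{equation}\tag{Regret}
R_T(u)=\sum_{t=0}^T\langle 2u-x_1^t-x_1^{t+1},Ax_2^t\rangle.
\end{equation}

\section{Bounded Regret for Any Fixed Step-Size}\label{sec:regret}

We begin with an identity that describes one gradient step from each of its two endpoints.

\begin{lemma}\label{lem:step}
If $v'=v+\eta g$ with $\eta>0$, then
\begin{equation}
\frac{\|v\|^2}{\eta}+\langle v,g\rangle=\frac{\|v'\|^2}{\eta}-\langle v',g\rangle.
\end{equation}
\end{lemma}

\begin{proof}
Both sides equal $\langle v,v'\rangle/\eta$.
\end{proof}

Placing the origin at the fixed strategy $u$ turns this into a formula for regret.

\begin{theorem}[Bounded regret]\label{thm:regret}
Suppose agent 1 follows \eqref{eqn:alt} with any $\eta_1>0$, and let agent 2 play arbitrarily. Then, for all $u$ and $T$,
\begin{equation}
R_T(u)=\frac{\|x_1^0-u\|^2-\|x_1^{T+1}-u\|^2}{\eta_1}\le\frac{\|x_1^0-u\|^2}{\eta_1}.
\end{equation}
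\end{theorem}

\begin{proof}
By Lemma~\ref{lem:step} with $v=x_1^t-u$ and $g=Ax_2^t$, the $t$-th term of $R_T(u)$ equals $(\|x_1^t-u\|^2-\|x_1^{t+1}-u\|^2)/\eta_1$. Sum over $t$.
\end{proof}

\begin{remark}
The formula and the bound are exactly those of \citet{BGP19}. The vectors $Ax_2^t$ may be replaced by any sequence of payoff vectors, so general-sum and time-varying games are covered too.
\end{remark}

\section{Recurrence of Every Orbit in Zero-Sum Games}\label{sec:cycle}

From now on, both agents follow \eqref{eqn:alt}. As in \citet{BGP19}, we call the dynamic \emph{Poincar\'e recurrent} if every nonempty open set is visited infinitely often by some orbit. Set
\[
\rho=\tfrac12\sqrt{\eta_1\eta_2}\,\|A\|.
\]

\begin{theorem}[Recurrence]\label{thm:cycle}
If $\rho<1$, then there are times $\tau_1<\tau_2<\cdots$, depending only on $A$, $\eta_1$ and $\eta_2$, such that
\[
\lim_{n\to\infty}(x_1^{\tau_n},x_2^{\tau_n})=(x_1^0,x_2^0)
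\]
for every initial condition. In particular, \eqref{eqn:alt} is Poincar\'e recurrent.
\end{theorem}

Section~\ref{sec:bounded} finds a norm that $M$ preserves, and Section~\ref{sec:return} deduces the theorem. Section~\ref{sec:sharp}, which is not part of the proof, shows that the hypothesis is necessary.

\subsection{Bounded Orbits}\label{sec:bounded}

For $z=(x_1,x_2)$, define the energy and the perturbed energy by
\[
N(z)=\frac{\|x_1\|^2}{\eta_1}+\frac{\|x_2\|^2}{\eta_2},
\qquad
E(z)=N(z)+\langle x_1,Ax_2\rangle.
\]
Each agent's move flips the sign of the cross term in $E$, so a full round restores it.

\begin{lemma}\label{lem:energy}
For all step-sizes and all $z$, we have $E(Mz)=E(z)$ and
\begin{equation}
(1-\rho)N(z)\le E(z)\le(1+\rho)N(z).
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:step} first with $(v,g,\eta)=(x_1^t,Ax_2^t,\eta_1)$ and then with $(v,g,\eta)=(x_2^t,-A^\intercal x_1^{t+1},\eta_2)$. This gives
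\[
E(z^t)=N(x_1^{t+1},x_2^t)-\langle x_1^{t+1},Ax_2^t\rangle=E(z^{t+1}).
\]
The inequalities follow from Cauchy--Schwarz and $2ab\le a^2+b^2$:
\[
|\langle x_1,Ax_2\rangle|\le 2\rho\,\frac{\|x_1\|}{\sqrt{\eta_1}}\,\frac{\|x_2\|}{\sqrt{\eta_2}}\le\rho N(z).\qedhere
\]
\end{proof}

In particular, $(1-\rho)N(z^t)\le E(z^0)$ and $(1+\rho)N(z^t)\ge(1-\rho)N(z^0)$, which are the inequalities of \citet[Theorems~8 and~9]{BGP19}. For $\rho<1$, every orbit is thus bounded, and every nonzero orbit is bounded away from the origin.

\subsection{Returning to the Initial Strategies}\label{sec:return}

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
Since $\rho<1$, Lemma~\ref{lem:energy} shows that the quadratic form $E$ is positive definite and that $M$ preserves the norm $\|z\|_E=\sqrt{E(z)}$. In the induced matrix norm, we therefore have $\|M^tB\|_E=\|B\|_E$ for every square matrix $B$ of the same size and every $t\ge0$.

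Taking $B=I$ shows that the powers of $M$ are bounded. By the Bolzano--Weierstrass theorem, some subsequence $M^{t_n}$ converges. Discard terms so that $t_{n+1}>2t_n$, which makes the gaps $\tau_n=t_{n+1}-t_n$ strictly increasing. Then
\begin{equation}
\|M^{\tau_n}-I\|_E=\|M^{t_n}(M^{\tau_n}-I)\|_E=\|M^{t_{n+1}}-M^{t_n}\|_E\longrightarrow0.
\end{equation}
Hence $z^{\tau_n}=M^{\tau_n}z^0\to z^0$ for every $z^0$. In particular, an orbit that starts in an open set visits it infinitely often.
\end{proof}

\begin{remark}
The intermediate profile $(x_1^{t+1},x_2^t)$ is a fixed linear function of $z^t$. It therefore returns to $(x_1^1,x_2^0)$ along the same times $\tau_n$.
\end{remark}

\subsection{Divergence at and beyond the Threshold}\label{sec:sharp}

Take $A=[1]$ and $\eta_1=\eta_2=2$, so that $\rho=1$. The orbit of $(1,0)$ is $z^t=(-1)^t(1-2t,\,2t)$, which is neither bounded nor recurrent. This behavior is typical whenever $\rho\ge1$.

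\begin{theorem}\label{thm:sharp}
If $\rho\ge1$, then $\|z^t\|\to\infty$ for all initial conditions outside a hyperplane, and \eqref{eqn:alt} is not Poincar\'e recurrent.
\end{theorem}

\begin{proof}
Eliminating $x_2$ from \eqref{eqn:alt} gives $x_1^{t+1}-2x_1^t+x_1^{t-1}=-\eta_1\eta_2AA^\intercal x_1^t$ for $t\ge1$. Choose $p\ne0$ with $AA^\intercal p=\|A\|^2p$, and put $c_t=(-1)^t\langle p,x_1^t\rangle$. Then
\[
c_{t+1}+c_{t-1}=(4\rho^2-2)\,c_t=(\lambda+\lambda^{-1})\,c_t,
\]
where $\lambda\ge1$ solves $\lambda+\lambda^{-1}=4\rho^2-2$. If $\lambda=1$, then $c_t=c_0+t(c_1-c_0)$. If $\lambda>1$, then $c_t=\alpha\lambda^t+(c_0-\alpha)\lambda^{-t}$ with $\alpha=(c_1-c_0/\lambda)/(\lambda-\lambda^{-1})$. In both cases $|c_t|\to\infty$ unless $c_1=c_0/\lambda$, that is, unless
\[
(1+\lambda^{-1})\langle p,x_1^0\rangle+\eta_1\langle p,Ax_2^0\rangle=0.
\]
This equation defines a hyperplane. Fix an open ball disjoint from it. Any orbit that enters the ball goes on to infinity, and so visits the ball only finitely often.
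\end{proof}

\section{Conclusion}

Finite regret and cycles in alternating gradient descent-ascent both come from evaluating the inner product of consecutive iterates in two ways. Centered at a fixed strategy, this identity computes the regret. Applied to each agent in turn, it shows that a round of play is an isometry whenever $\sqrt{\eta_1\eta_2}\,\|A\|<2$, and compactness then brings every trajectory back. The last step relies on linearity, which converts a conserved energy into a conserved distance. For nonlinear learning dynamics that conversion is generally unavailable, and volume preservation remains the natural tool.

\end{document}
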